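# PLANE CURVES WITH MULTIPLE POINTS ON A CUBIC: THE SEVERI PROBLEM

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Degeneration to the cubic in general
3. Lowering the genus
4. Rational curves
5. Curves of genus one
6. Curves of genus two, and the general case

References

## 1. Introduction

*1.1. Statement of the problem.*

Let $S$ be the blow-up of $\mathbb P^2$ at points $p_1,\dots,p_r$ of a smooth cubic, and let $E\subset S$ be the proper transform of the cubic. The number $r$ is arbitrary. We assume that the points are *independent*, meaning that the restriction $\operatorname{Pic}S\to\operatorname{Pic}E$ is injective. Very general points of any smooth cubic have this property. Consider a class

$$D=dH-\sum m_ie_i,\qquad c:=D\cdot E=3d-\sum m_i,$$

and let $V_g(D)\subset|D|$ be the closure of the locus of irreducible curves of geometric genus $g$. For $c>0$ this Severi variety is empty or of pure dimension $c+g-1$.

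We ask whether it is irreducible. In classical terms: do the plane curves of degree $d$ and genus $g$, with multiplicity $m_i$ at $p_i$, form a single family?

*1.2. Terminology and notation.*

The ground field is $\mathbb C$. We write $H$ for the class of a line, $e_i$ for the exceptional curves, and $N$ for the normal bundle of $E$, which has degree $9-r$.

By independence, every irreducible curve other than $E$ meets $E$. Such a curve therefore has negative self-intersection only if it is a $(-1)$-curve. Also, two $(-1)$-curves through the same point of $E$ coincide.

For $c\ge4$ the general member of each component of $V_g(D)$ is nodal, and its nodes can be smoothed independently (see [H], [DS]). Every component of $V_{g+h}(D)$ containing such a curve is obtained by smoothing $h$ of its nodes.

A branched cover of an elliptic curve is *primitive* if it does not factor through a nontrivial unramified cover. We will use the theorem of Gabai and Kazez [GK] (see also [B]): *the primitive simply branched covers of a fixed elliptic curve, of given degree and genus at least two, form an irreducible family.* We need it only in genus two. There it shows that any primitive cover of degree $j$ degenerates to any cyclic unramified cover of degree $j$ with two points glued, the two points differing by a generator of the covering group.

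*1.3. Methods and results.*

Harris [H] proved the irreducibility of the Severi varieties of the plane, and Christ, He and Tyomkin [CHT] extended this to every characteristic. Tyomkin [Ty] treated Hirzebruch surfaces, and Testa [Te] rational curves on del Pezzo surfaces. On toric surfaces irreducibility can fail [LT]. For blow-ups of the plane at many general points, Greuel, Lossen and Shustin [GLS] proved it under a bound on the number of nodes.

Enumerative methods can do without an answer. The rational fibration method of Caporaso and Harris [CH1], for instance, is set up so that the base of its one-parameter family may be disconnected. What makes both problems hard on a surface with a very negative curve is that this curve appears in the limits. Here $E$ appears with arbitrary multiplicity. It is accompanied by rigid rational curves of arbitrary degree, which are not even known to be immersed (compare [GP]). Moreover $c$ may be much smaller than $d$, so that in low genus there are too few parameters to force a line to split off.

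We prove that **$V_g(D)$ is irreducible for every genus $2\le g\le p_a(D)$, provided that**

$$0\le m_i\le \frac d3\qquad\text{and}\qquad c\ \ge\ \max\Big\{30,\ \frac{d+3}{5}\Big\}.$$

Nearly all of the argument needs only $c\ge30$, whatever the degree, the genus and the number of points. Under that hypothesis alone, every component of genus $g\ge2$ contains a component of genus $g-1$, and the monodromy on the nodes of rational curves is the full symmetric group. The inequality $5c\ge d+3$ is used once, to exclude components of $V_1(D)$ with constant $j$-invariant.

We do not know whether such components exist when $5c<d+3$. We do not prove irreducibility in genus $0$ or $1$, and the constant $30$ is not meant to be sharp.

The idea is to let the curves fall onto $E$ as far as they can, without ever analyzing the rigid curves. A curve of genus one degenerates to an unramified cover of $E$ with rational curves attached. If these rational curves have a node, we smooth it, and a second cover of $E$ splits off. The two covers then merge into one, which gives the node back. So one spare unit of genus can be used again and again.

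Several ingredients come from earlier work. The plan of lowering the genus and then studying the nodes is Harris's. Unramified covers of an elliptic curve occur as limits in Bujokas [B] and Zahariuc [Z]. The word "floor" is from Brugallé and Mikhalkin [BM], and creating a node by moving the edges between floors is an idea of [CHT]. The use of irreducible evaluation fibers to glue rational curves follows Lehmann and Tanimoto [LeT]. Our degenerations are produced, as the reducible fibers are counted in [CH1], by intersection theory on the total space of a one-parameter family.

*1.4. Contents of this paper.*

Section 2 sets up the degeneration and proves three general lemmas about it. In Section 3 we lower the genus. Section 4 deals with the nodes of rational curves, and Section 5 with the passage from genus one to genus zero. In Section 6 we prove irreducibility in genus two and deduce the main theorem.

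## 2. Degeneration to the cubic in general

*2.1. Objects and morphisms.*

We have to allow tangencies. A *family* $V$ is an irreducible component of the space of maps $f:(C,q_1,\dots,q_\mu)\to S$, birational onto a curve of given class, with $C$ smooth of genus $g$ and $f^*E=\sum w_iq_i$. We call the $q_i$ the *ends*, the $w_i$ their *orders*, and the points $f(q_i)\in E$ their *positions*. An end of order one is *simple*. A component of $V_g(D)$ is regarded as a family with $c$ simple ends.

On a surface with a smooth anticanonical divisor, the irreducible curves of genus $h$ having a fixed intersection with that divisor depend on at most $h$ parameters ([CH2], Lemmas 2.3 and 2.6). The positions satisfy one relation, since $\sum w_if(q_i)$ has a given class on $E$. Combining this with the usual lower bound, we find

$$\dim V=n:=g+\mu-1,$$

and the positions are general subject to that relation.

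Let $P=\mathbb P(N\oplus\mathcal O)$, and let $S[m]\to\mathbb A^m$ be J. Li's family of expansions of $(S,E)$ (see [L]). Its fiber over $(s_1,\dots,s_m)$ is $S$ with a chain of copies of $P$ attached along $E$, one for each vanishing coordinate. The last copy has a free section, which is the limit of $E$. Over $s_i\neq0$ the family is $S[m-1]\times\mathbb C^*$, and there is a projection $S[m]\to S$. The copies of $P$ in the central fiber are the *levels*, numbered upward from $S$.

Take the closure of $V\times(\mathbb C^*)^m$ in the space of pairs consisting of a cycle in a fiber of $S[m]$ and $\mu$ points of $E$. Delete the cycles that contain a double curve or the free section, and normalize. We call the result $V[m]$; it has dimension $n+m$. By [L], every arc in $V$ has a limit in some $V[m]$. The normalized closure in the space of stable maps is proper and birational over $V[m]$, so the stable maps over a given point of $V[m]$ form a connected set.

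Take a stable map over a point of the central fiber and project it to $S$.

- The components that are not contracted are the *vertices*. Those mapping onto $E$ are *sheets*, and the others are *base vertices*. A sheet $x:G\to E$ lies in a definite level, where it is the graph of a meromorphic section $y$ of $x^*N$. A sheet of genus one is a *floor*.
- A *knot* is a connected component of a fiber of $C\to S$ that contains a node or an end. Its *legs* are the ends in it and the branches of vertices at it. A knot of genus zero has at least two legs.
- The *weight* of a branch is the order of $y$ if it lies on a sheet, and its order of contact with $E$ if it lies on a base vertex.

The weight of a branch is the winding number of a local equation of $E$ along the corresponding circle on a nearby smooth curve. Hence all points of nonzero weight lie in knots, and at each knot the weights of the branches add up to the orders of the ends.

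Any nodal curve of genus $g$ with such data, whether it is a limit or not, will be called a *broken curve*. Its *moduli* are the images of its vertices, each in its own level, and the positions of its ends. For a limit these determine the cycle, because the fibers of $P$ that occur are forced by matching along the double curves. The *graph* of a broken curve has a point for each vertex and each knot, and a segment for each leg.

**Lemma 1.** *An irreducible family of broken curves has at most $n$ moduli. If it has exactly $n$, its general member has the following properties.*

A. *Every knot has genus zero, and every branch at a knot has nonzero weight.*

B. *A knot lying on a cycle of the graph, or on a path joining two ends, has exactly two legs. The positions can be moved along any such cycle or path while all the others stay fixed.*

C. *When the positions of the knots are fixed, the images of the vertices move independently, each with as many parameters as the genus of the vertex.*

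*Proof.* Consider a first-order motion $\delta x_\kappa$ of the knots that have a leg of nonzero weight or order. Put the current $w\,\delta x_\kappa$ on each leg of $\kappa$ of weight or order $w$. The currents balance at each knot. They also balance at each vertex, because the weighted sum of its positions is the restriction of its class to $E$; here a sheet of degree $k$ has class $kE$.

So the motions inject into the space of flows on the graph with sources at the ends. This space has dimension $b_1+\mu-1$, where $b_1$ is the first Betti number. With the positions fixed, a vertex $v$ of genus $g_v$ contributes at most $g_v$ parameters. Since $\sum g_v+b_1\le g$, the bound follows.

In case of equality C holds, the knots have genus zero, and every flow comes from a motion. A branch of weight zero then carries no flow, so it cuts off a part of the curve without ends. Adding the relations at the vertices of that part gives a nonzero effective class with trivial restriction to $E$. This is impossible, which proves A. Finally, a motion of a knot puts a current on all its legs, whereas a cycle or a path uses only two. This gives B. ∎

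A component of the central fiber of $V[m]$ has dimension at least $n$, so its general member is as in Lemma 1. We call such a component a *type* of $V$. Since no family of broken curves has more moduli, a type contains every deformation of its general member as a broken curve.

A knot whose only legs are two branches is an *edge*. It has a weight $w>0$ on the lower vertex and $-w$ on the upper one. An end *lies on* a vertex if the only other leg of its knot is a branch of that vertex.

Suppose that a type has a single sheet, which is a floor, and that an end lies on it. The floor is birational onto its image in $P$, since no other zero of $y$ lies over the position of that end. Removing the floor leaves the *pieces*, the connected parts that contain a vertex. They are of two kinds.

- A *frozen* piece has no ends and is attached at one point.
- Any other piece is *moving*. By B it has a single vertex, whose contacts with $E$ are general subject to one relation.

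The map from the vertex of a moving piece to the normalization of its image preserves the genus, by C, and is totally ramified at each contact. So it is birational, and the vertex is a general member of a family. The only exception is a rational vertex with two contacts, both of weight greater than one, which may be a cyclic cover. In the same way, a vertex of positive genus in a frozen piece is a general member of a family with one end.

*2.2. Outline of the method.*

Given a component of $V_g(D)$, we proceed in five steps.

- We merge ends, in order to find a type with a floor on which many ends lie.
- We use these ends to create a node. Repeating this brings the genus down to one.
- We show that all the nodes of a rational curve are equivalent under monodromy.
- We use the $j$-invariant to pass from genus one to genus zero.
- In genus two we make the degree of the floor as large as possible, and identify the resulting curves.

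*2.3. Two ways of producing degenerations.*

**Lemma 2.** *Let $a$ be an end of a family $V$.*

(a) *Suppose $g=0$, and let $b,b'$ be two other ends. Fix all positions except those of $b$ and $b'$ at general points. Then the curve degenerates to one with a single vertex, on which $a$ has merged with exactly one of $b,b'$.*

(b) *Suppose $g\ge1$. Then $V[1]$ has a type whose only sheet is a floor, and this floor has a zero in the knot of $a$. If $\mu\ge2$, then $a$ lies on the floor.*

*Proof.* In case (b), fix general positions for all the ends and require the curve to pass through $g-1$ general points of $S$. In either case we obtain a complete one-parameter family of stable maps. Let $Y$ be its desingularized total space. The map $\pi:Y\to S$ is generically finite and contracts the section $a$.

Let $Z$ be the connected component of $\pi^{-1}(E)$ containing this section. The part of $\pi^*E$ supported on $Z$ is orthogonal to every contracted curve in $Z$. The intersection form on contracted curves is negative definite, so $Z$ is not entirely contracted. Hence in some fiber the knot of $a$ contains a moving end or meets a sheet.

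In case (a) there are no sheets, so the knot contains $b$, say. It cannot contain $b'$ too, since the fixed positions are general. Regard $a$ and $b$ as one end. As the fixed positions vary we get $n-1$ moduli, the maximum for $\mu-1$ ends, and Lemma 1 shows that there is a single vertex.

In case (b), take the limit in an expansion with $m\ge1$ levels, each containing a sheet. As the conditions vary, the base vertices and the ends account for $n-1$ moduli, and rescaling the levels accounts for $m$ more. So $m=1$ and these limits form a type. By C there is just one sheet, of genus one. If $\mu\ge2$, then $a$ lies on it by B.

If $\mu=1$, let $w$ be the order of $a$ and $D$ the class of $V$. A base vertex at the knot of $a$ meets $E$ only there, with some weight $t_j$. By independence its class is $(t_j/w)D$. Comparing degrees gives $\sum t_j<w$, so the branch of the floor has positive weight. ∎

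The next lemma lets us pass from one type to another without knowing the local structure of $V[m]$.

**Lemma 3.** *Let $z$ be a point of the central fiber of $V[m]$, and let $C$ be the source of a stable map over $z$. Let $U\subset C$ be a connected region of arithmetic genus zero. Assume it is bounded by small circles lying on vertices that map birationally onto components of multiplicity one of the cycle. Choose a boundary circle $\gamma$ and two further "marks", each of them a boundary circle, a point of one, or an end in $U$.*

*Suppose that a node of $U$ separates $\gamma$ from both marks. Then a node $\nu$ with this property persists either*

(i) *along a type through $z$, or*

(ii) *along an $(n-1)$-dimensional locus in $V[0]$ whose curves specialize to $z$.*

*Proof.* Near each boundary circle, extend a coordinate on the vertex to a function on the ambient space. For every stable map over a point near $z$, this identifies an annulus in the source with a fixed annulus. By connectedness, the annuli always cut out a region of genus zero containing the same ends. Cap this region with fixed discs, and replace each circle by the center of its cap.

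Let $\eta$ be the differential on the capped curve with residues $1$ and $-1$ at the two marks. Let $q$ be its value at the center of the cap of $\gamma$, in the coordinate of that cap. Then $q$ is holomorphic, so it descends to a neighborhood of $z$ in the normal variety $V[m]$. It vanishes exactly when there is a node $\nu$ as described.

Take a component $\Delta$ of the divisor $q=0$ through $z$. If $\Delta$ lies in some hypersurface $s_i=0$, cutting by the other $m-1$ coordinates gives a type. Otherwise $\Delta$ is generically the product of $(\mathbb C^*)^m$ with a divisor in $V[0]$. ∎

Two remarks will decide between the alternatives.

*Remark 1.* In case (ii) the curve lies on $S$. Hence any part of it that lies near a point of $E$ and is bounded by circles has total weight at least zero.

*Remark 2.* Suppose that no knot over $z$ contains two branches of the same floor. Then in a type through $z$, each floor that is alone in its level deforms to a floor of the same degree. Indeed, the part of the new sheet beyond a circle around a special point is a cover of degree one of a disc.

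## 3. Lowering the genus

*3.1. Collisions.*

Two special points of a vertex *collide* when they come together along a divisor of a type. In the limit they are replaced by a knot with three legs. On a floor, two points can be made to collide as soon as their difference is not constant, because the positions vary in a translate of an abelian variety. On a base vertex, collisions will be supplied by Lemma 2(a) or by induction.

We use only collisions that leave the rest of the curve general. They are of two kinds.

In the first, an end collides with a moving point on a vertex that carries another end. This second end absorbs the motion, so the other vertices need not move.

In the second, the type has a single floor, and paths between ends pass through at least three of its points. Two of these points, with weights of the same sign, collide. Another special point could be forced into the collision only if there were exactly three such points, with total weight zero. The floor and the pieces without ends would then have trivial restriction to $E$, which is impossible.

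Here is what the collisions give.

**Move I: two ends.** *If two ends collide and $\mu\ge4$, the closure of $V$ contains a family in which they are merged into one.*

Apply Lemma 3 near the new knot, with the two ends as marks. By B, no knot of a type contains two ends, so we are in case (ii). Regard the two ends as one and apply Lemma 1 with $m=0$. There is a single vertex, and it is birational because it has at least three ends in general position.

**Move II: an end and an edge.** *Suppose that an end collides with an edge, on one of its two vertices. If the end is moving down, assume that it is simple. Then there is a type in which the end lies on the other vertex. The weight of the edge increases by the order of the end if the end moves up, and decreases by one if it moves down.*

*The exception is an end moving down an edge of weight one. Then we obtain a divisor in $V[0]$ with a node in place of the edge. This may also happen when the lower vertex is a cyclic cover.*

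Apply Lemma 3 near the new knot. Take $\gamma$ on the vertex where the collision occurs, and as marks take the end and a circle on the other vertex. Outside the exceptional case the circle on the upper vertex has negative weight, so Remark 1 excludes (ii). In the resulting type the end cannot lie on the vertex of $\gamma$, for then $\nu$ would belong to a knot with three legs. In the exceptional case $\gamma$ has weight zero, and A excludes (i).

If the lower vertex is a cyclic cover, we include it in $U$ and take the second mark at its other contact. Both alternatives are then allowed.

**Move III: two edges.** *In a type with a single floor, suppose that edges of two different pieces $M_1,M_2$ collide on the floor, and that both pieces contain ends. Then there is a type in which all these ends lie in one piece, or else an end of $M_1$ merges with an end of $M_2$ as in Move I. The second case can occur only if each piece has just one end.*

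Take $\gamma$ on the floor. If $M_i$ is rational with two contacts, include it in $U$ and use its end as a mark. Otherwise use a circle on $M_i$. In case (i) the node $\nu$ shows that the two marks lie in the same piece.

In case (ii), the node $\nu$ cannot lie near the new knot, because the side containing $\gamma$ would have negative total weight. So both marks are ends, and the far side of $\nu$ is a complete curve that stays away from the point of collision. The images of $M_1$ and $M_2$ pass through that point. Hence the far side is contracted, and the two ends have merged.

*3.2. Merging ends.*

**Proposition 4.** *Given any four ends of a family $V$, the closure of $V$ contains a family of the same genus in which two of them are merged.*

*Proof.* We use induction on $g$. The case $g=0$ is Lemma 2(a). Let $g\ge1$ and call the ends $a,b_1,b_2,b_3$. By Lemma 2(b) there is a type with a single floor, on which $a$ lies. If some $b_i$ also lies on the floor, we let it collide with $a$ and use Move I.

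Otherwise we use Move III at most twice. If this does not already merge two of the $b_i$, it puts all three on one base vertex $M$. This vertex has genus less than $g$. Apply the induction hypothesis to its family, the four ends being $b_1,b_2,b_3$ and one edge of $M$. If two of the $b_i$ collide, we use Move I. If $b_i$ collides with the edge, Move II brings it to the floor, and we are in the first case. ∎

Call a type *rich* if it has a single sheet, which is a floor, and at least ten ends lie on it.

**Corollary 5.** *If $c\ge30$ and $g\ge1$, every component $W$ of $V_g(D)$ has a rich type.*

*Proof.* Merge ends until three remain. One of them has order at least ten, and Lemma 2(b) puts it on a floor. This gives a point of the central fiber of $W[1]$. By Remark 2, a type of $W$ through this point has a single floor. The ends that were merged into the chosen one lie on it, since near their common position the cycle is one smooth sheet. ∎

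*3.3. Creating a node.*

Let $W$ be a component of $V_g(D)$ with $g\ge2$. Suppose that a divisor in $W[0]$ consists of curves with a nonseparating node. Separating the two branches and applying Lemma 1 in genus $g-1$, we see that this divisor is a component $W'$ of $V_{g-1}(D)$. We now find such a divisor.

Take a rich type of $W$, with floor $G$. Since $g\ge2$, some base vertex has positive genus, or some rational base vertex is joined to $G$ by two edges.

**Case 1.** *The floor $G$ is joined by two edges $e,e'$ to a vertex $M$ which is either a rational base vertex or a lower floor.*

Using Move II, send ends down along $e$ until $M$ carries at least two. Then one of them can be made to collide with $e'$: directly if $M$ is a floor, and by Lemma 2(a) if $M$ is rational. Move it up to $G$, send an end down along $e$ again, and continue.

The weight of $e$ drops at each round, so eventually we reach the exceptional case of Move II. The resulting node is nonseparating, because $e$ lies on a cycle.

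**Case 2.** *Some base vertex $M$ has positive genus.*

Apply Lemma 2(b) to the family of $M$, taking for $a$ a contact at which $M$ is attached to $G$. Substituting the result for $M$, we get a type of $W[2]$. It has a new floor $G'$ below $G$, and $G'$ has a zero at a knot $\kappa$ shared with $G$. If the two floors share a second knot, we are in Case 1.

Otherwise, our type lies in a component of the divisor $s_1=0$. For reasons of dimension this component is not contained in $s_2=0$, so it comes from a type of $W[1]$, in which $G$ and $G'$ have been brought to the same level. The zero of $G'$ at $\kappa$ cannot survive, since a zero on the top level must be at an end. So the two floors have joined to form one sheet of genus two.

Keep the other vertices fixed, together with the positions at which they are attached to this sheet. We may deform the cover of $E$ arbitrarily. Indeed, $y$ can be any section of a line bundle whose degree is the number of ends on the sheet, which is at least ten. By [GK], applied over the maximal unramified quotient, we can let the cover acquire a nonseparating node away from the special points.

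Apply Lemma 3 to a neighborhood of this node. Its branches have weight zero, so we are in case (ii). We have proved:

**Theorem 6.** *Let $D$ be any class with $c\ge30$, and let $g\ge2$. Then every component of $V_g(D)$ contains a component of $V_{g-1}(D)$.*

*Remark 3.* Suppose $g=2$. The locus in the central fiber along which the node appears has dimension $n-1$, so it is a type of $W'$.

- In Case 1 the floor of this type has the same degree as $G$. It has lost at most three ends, and there is a moving piece. If $M$ carried an end, this piece has the class of $M$.
- In Case 2 the type is rich, and its floor has larger degree than $G$.

## 4. Rational curves

We begin with the coverings of $S$ to which a moving curve can lift.

**Lemma 7.** *Let $\varphi:S'\to S$ be finite, with $S'$ normal and irreducible. Suppose that $\varphi$ is étale along an irreducible curve $C'$ with $C'^2>0$ and $\varphi(C')\ne E$. Then one of the following holds.*

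(a) *The map $\varphi$ is an isomorphism.*

(b) *The surface $S'$ is birationally ruled over an elliptic curve, and $\varphi^{-1}(E)$ consists of two disjoint sections $E_1,E_2$. The map $\varphi$ is unramified along $E_1$ and has ramification index $\rho\ge2$ along $E_2$. On a resolution of $S'$, the exceptional curves over points of $E$ are rational.*

*Proof.* On a resolution of $S'$, let $B$ be the reduced sum of the curves dominating $E$. Pulling back the two-form with a pole along $E$ gives $K+B\sim Z$. Here $Z$ is effective, has no component in common with $B$, and is disjoint from $C'$.

Contract $(-1)$-curves disjoint from $C'$ as long as there are any. Every component of $Z$ then has nonnegative degree against both $K$ and $B$, so $Z^2\ge0$. By the Hodge index theorem $Z=0$, so $B$ is anticanonical. By adjunction its components are disjoint smooth elliptic curves, and therefore étale over $E$.

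On this contracted surface, any other curve disjoint from $C'$ misses $B$; otherwise it would be a $(-1)$-curve. So every connected exceptional curve of the resolution that meets $B$ has been contracted to a point. It follows that $\varphi^{-1}(E)$ is homeomorphic to $B$.

Suppose that $\varphi$ is unramified along every component of $B$. Then each point of $E$ has $\deg\varphi$ preimages, so the branch curve misses $E$ and must be empty. Since $S$ is simply connected, (a) holds.

Otherwise $B$ is disconnected, because a component met by $C'$ is unramified. Then $h^1(K)=h^1(-B)>0$, and the surface is an irrational ruled surface. The components of $B$ are horizontal and have total degree two on a fiber. This is (b). ∎

Take a component of $V_0(D)$ with $c\ge3$, and consider the map from its universal curve to $S$. This map is a submersion along a general member. Let $S'$ be the normalization of $S$ in the algebraic closure of its function field inside that of the universal curve. The general member lifts to a rational curve $C'\subset S'$ as in Lemma 7, with $C'^2\ge c-2$. Such a curve cannot exist in case (b). Hence:

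$(*)$ *For $c\ge3$, the members of a component of $V_0(D)$ through a general point of $S$ form an irreducible family.*

**Theorem 8.** *Let $c\ge10$, and let $W_0$ be a component of $V_0(D)$. Then the monodromy on the nodes of a general member of $W_0$ is the full symmetric group. Consequently, for each $g\le p_a(D)$, exactly one component of $V_g(D)$ contains $W_0$.*

*Proof.* We first show that $W_0$ contains a union $R\cup R'$ of two rational curves joined at one point, each general in its family and of degree at least four on $E$.

Take any family of rational curves of degree $c'\ge4$ on $E$, and fix $c'-2$ general points. As in [CH1], two of the base points must be separated in some fiber, since the corresponding sections are contracted. A rational curve of degree $c_i$ on $E$ passes through at most $c_i-1$ general points. So this fiber consists of two general rational curves, each of degree at least two on $E$.

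Thus $W_0$ contains a union $R\cup R'$ with both degrees at least two. Suppose that $R$ has degree at most three. Break $R'$, to obtain a chain $R\cup R_1\cup R_2$. As long as $R_1$ has degree at least four, break it so as to separate its two nodes, and smooth the far part into $R_2$. All these chains are unobstructed, so we stay in $W_0$. In the end $R\cup R_1$ has degree between four and six, and we smooth it.

By $(*)$, the triples consisting of $R$, $R'$ and a point of $R\cap R'$ form an irreducible family. Now let $R$ and $R'$ pass through a very general point $p\in E$, and apply $(*)$ on the blow-up of $S$ at $p$. The remaining points of intersection are permuted transitively. So the monodromy on $R\cap R'$ is doubly transitive.

A simple tangency of $R$ and $R'$ transposes two of these points and fixes all the other nodes. Hence the monodromy group of $W_0$ contains every transposition of two points of $R\cap R'$ other than the point of attachment.

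Finally, let the point of attachment move to one branch of a node of $R$. The nearby curves of $W_0$ are locally

$$(uv-\varepsilon)(u+v-\delta)=0,$$

with $\varepsilon$ and $\delta$ independent parameters. Going around $\delta^2=4\varepsilon$ transposes this node of $R$ with a point of $R\cap R'$. The same applies to the nodes of $R'$. Together these transpositions generate the symmetric group. ∎

## 5. Curves of genus one

Let $W_1$ be a component of $V_1(D)$, with $c\ge4$.

Suppose first that $j$ is not constant on $W_1$. Then it has a pole on the complete curve of stable maps through $c-1$ general points. At a pole all the components of the source are rational, so none maps onto $E$. The image passes through $c-1$ general points, so it is an irreducible rational curve, general in its family. Thus $W_1$ contains a component of $V_0(D)$.

Suppose now that $j$ is constant, and let $f:F\to S$ be a general member. The Kodaira–Spencer map $H^0(N_f)\to H^1(T_F)$ vanishes. By Serre duality this means that $f^*T_S=T_F\oplus N_f$.

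Fix the position of one end at a very general point $p\in E$, and replace $S$ by its blow-up at $p$. After a finite base change, the curves through $p$ are given by a map $F\times B\to S$, which is a submersion along the general member. Its derivative along $B$ has a constant component in $T_F$. This component is zero, as we see at the fixed end. So the projection to $F$ is locally constant on the fibers of $F\times B\to S$.

We obtain a finite cover $\varphi:S'\to S$ with a rational map to $F$, such that our curves lift to sections $C'$. We must be in case (b) of Lemma 7. We work on a resolution of $S'$. Let $M$ be the class in $S$ of a fiber of the ruling, so that $M\cdot E=1+\rho\ge3$.

The curves $C'$ are disjoint from $E_2$, so they are linearly equivalent. They move in a linear system of dimension at least $c-1$. The members containing $E_2$ form a subsystem of dimension at least $c-2$, and their residual parts are vertical. Since the base is elliptic, these residual parts contain at least $c-1$ fibers. Therefore

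$$d\ \ge\ 3+(c-1)(M\cdot H).$$

We claim that $M\cdot e_i>0$ for at least ten values of $i$. If not, contract the $e_i$ with $M\cdot e_i=0$. We obtain a surface $S_0$ on which the cubic $E_0$ has $E_0^2\ge0$.

The sections $E_1$ and $E_2$ lie in different connected components of the preimage of $E_0$. Otherwise they would be joined by a vertical curve lying over one of the contracted $e_i$. Both contacts of that fiber would then be at $p_i$, and independence would give $M=(1+\rho)e_i$, which is absurd.

So the pullback of $E_0$ is a sum $P_1+P_2$ of two disjoint nef divisors, and $P_1$ has degree one on a fiber. By the Hodge index theorem they are proportional and $E_0^2=0$. Every curve in $S_0$ other than $E_0$ meets $E_0$. It follows that all components but one of each fiber are contracted in $S_0$.

Hence any class on $S_0$ orthogonal to $M$ pulls back to a class orthogonal to all vertical curves, and so has square zero. But $\operatorname{Pic}S_0$ has signature $(1,9)$. This contradiction proves the claim.

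Now $3(M\cdot H)\ge10+3$, so $M\cdot H\ge5$ and $d\ge5c-2$. To summarize:

**Proposition 9.** *Let $c\ge4$. A component of $V_1(D)$ on which $j$ is not constant contains a component of $V_0(D)$. If $5c\ge d+3$, then $j$ is not constant on any component.*

## 6. Curves of genus two, and the general case

In this section we assume that $0\le m_i\le d/3$, that $c\ge30$, and that $j$ is not constant on any component of $V_1(D)$. Write $d=3k_0+\epsilon$ with $\epsilon\in\{0,1,2\}$, and put

$$Z_0=D-k_0E=\epsilon H+\sum(k_0-m_i)e_i .$$

This is an effective class.

*6.1. The largest floor.*

Fix a component $W$ of $V_2(D)$. By Proposition 9 and Theorem 8, each component of $V_1(D)$ lies in only one component of $V_2(D)$.

A *state* is a rich type of a component $W_1$ of $V_1(D)$ contained in $W$. States exist, by Theorem 6 and Corollary 5. In a state every piece is rational and is attached to the floor at one point. Let $k$ be the largest degree of the floor of a state. From now on we consider only states of degree $k$. The classes of the pieces add up to

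$$Z=D-kE=Z_0+(k_0-k)E,\qquad k\le k_0 .$$

Take a state, and a node of the nearby curves of $W_1$. Suppose that its two branches lie in one piece, or in two pieces attached over different points of $E$. Gluing the branches gives stable maps of genus two. These are limits of maps in $W$, whichever node we have chosen. So $W$ has a type through the same cycle.

By the argument of Remark 2, this type has a single floor of degree $k$, carrying the same ends. It cannot have a base vertex of genus one, since Case 2 and Remark 3 would then give a state of larger degree. Hence:

$(**)$ *Gluing such a node gives a rich type of $W$ in which a rational base vertex is joined to the floor by two edges.*

We also need to know when there is a node to glue.

**Lemma 10.** *Let $T$ be the class of a frozen piece of a state, and let $w=T\cdot E$. The corresponding disc in a nearby curve has a node, unless the piece is a single $(-1)$-curve. In particular, a frozen piece supported on $(-1)$-curves is a single $(-1)$-curve.*

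*Proof.* All the components of the piece meet $E$ at the same point. Let $\delta\subset E$ be a small disc around this point. Our disc is homologous to $T+\delta$ relative to its boundary. Trivializing $N$ over $\delta$, we find that it has relative self-intersection $T^2+2w$ and relative first Chern number $w+1$. By adjunction it has $(T^2+w)/2$ nodes.

At most one $(-1)$-curve $A$ passes through the point, so we can write $T=aA+T'$ with $T'$ effective and nef. If $a>0$, the disc meets $A$ in $T\cdot A+1\ge0$ points. Now

$$T^2+w=a(T\cdot A+1)+T\cdot T'+T'\cdot E .$$

This is positive if $T'\ne0$. If $T'=0$, the inequality $T\cdot A+1\ge0$ gives $a=1$. ∎

**Proposition 11.** *We have $k=k_0$. Moreover there is a state whose pieces are $k_0-m_i$ copies of each $e_i$, together with a general member of $|\epsilon H|$ if $\epsilon>0$, all attached with weight one.*

*Proof.* Suppose first that no state has a moving piece. Then all $c$ ends lie on the floor. If there were a node to glue, then $(**)$, Case 1 and Remark 3 would produce a state with a moving piece. So by Lemma 10 the pieces are $(-1)$-curves, and any two are equal or disjoint.

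Contract these curves, and let $L$ be the pullback of an ample class. Then $L\cdot Z=0$, while $L\cdot E>0$ and $L\cdot H>0$. Hence $k=k_0$ and $\epsilon=0$, and the pieces are the $e_i$.

Otherwise, choose a state with a moving piece $M$ of largest degree with respect to an ample class. By Lemma 2(a) and Move II, we can raise all but one of the ends of $M$ to the floor.

Suppose that $M$ meets another piece. Glue a node between the two and apply Case 1. By Remark 3 we get a larger moving piece. After raising all but one of its ends we again have a state, which is a contradiction. So $M$ is orthogonal to all the other pieces, and

$$M^2=Z\cdot M=Z_0\cdot M+(k_0-k)\,E\cdot M. \tag{1}$$

If $M^2=0$, this gives $k=k_0$ and $\epsilon=0$. Then $Z\cdot H=0$, which is impossible because $M\cdot H>0$. So $M^2>0$. The other pieces are then frozen and supported on negative curves, so by Lemma 10 they are $(-1)$-curves. In particular $c-1$ ends lie on the floor.

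If the edge of $M$ has weight greater than one, move one end down, so that $M$ has three contacts. Then $M$ is smooth along $E$. To see this, identify its first-order deformations with $H^0(\mathbb P^1,\omega(q_1+q_2+q_3))$ by means of the two-form with a pole along $E$. Suppose that the branch at a contact of weight $w\ge2$ were always singular, say $x=x_0+O(t^2)$, $y=t^w$. Then every one of these differentials would have the form $(\text{const}+O(t^2))\,dt/t$. This is impossible for the sections of a line bundle of degree one.

Nor is $M$ singular away from $E$. Gluing a node near such a point would give a base vertex of genus one, contrary to $(**)$.

So $M$ is a smooth rational curve, and $E\cdot M=M^2+2$. Equation (1) now forces $k=k_0$. By uniqueness of the Zariski decomposition of $Z_0$, we have $M=\epsilon H$, and the other pieces are the $e_i$. Finally, we move ends down until the edge of $M$ has weight one. ∎

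*6.2. Combs.*

A *comb* is a stable map to $S$ of the following form. Its handle is an irreducible nodal curve of arithmetic genus one or two, with a map $x$ of degree $k_0$ onto $E$. Its teeth are $k_0-m_i$ copies of each $e_i$ and, if $\epsilon>0$, one general member of $|\epsilon H|$. Each tooth is attached at one point, where $x$ is étale.

Modulo torsion, the normal sheaf of a comb restricts on the handle to $x^*N$ twisted by the points of attachment. This line bundle has degree at least $c-5$. The teeth have normal bundles of degree at least $-1$. So a comb is a smooth point of the space of stable maps, and its general deformation is a member of $V_1(D)$ or $V_2(D)$. A node of the handle may be kept or smoothed at will.

By Proposition 11, some $W_1\subset W$ contains a comb whose handle is an unramified cover $F\to E$. Glue two points of $F$ that differ by a nonzero element $\sigma$ of the covering group. The component through the resulting comb of genus two contains $W_1$, so it is $W$.

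The covering group has two generators, so we can choose $\sigma$ with cyclic quotient. Smoothing the node gives a primitive cover of $F/\sigma$. By [GK], we can degenerate this cover to a glued curve whose normalization $F'$ is cyclic over $E$, carrying the teeth along. The component of $V_1(D)$ through the comb with handle $F'$ again lies in $W$. Now glue two points of $F'$ that differ by a generator of its covering group, and smooth. We find that $W$ contains a comb whose handle is a primitive cover of $E$.

These primitive combs form an irreducible family. The handles do so by [GK], and the choice of the tooth in $|\epsilon H|$ is irreducible. It remains to consider the choice of $k_0-m_i$ points over each $p_i$. Take a handle near the glued cyclic cover, and let one branch point go around $p_i$. This transposes two consecutive points over $p_i$ and leaves the other fibers alone. As the node moves over $F'$ we obtain all such transpositions, and they generate the symmetric group.

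Thus every component of $V_2(D)$ contains all the primitive combs, and these are smooth points. We can now state our main result.

**Theorem 12.** *Let $S$ be the blow-up of the plane at any number of independent points of a smooth cubic. Let $D=dH-\sum m_ie_i$, with $0\le m_i\le d/3$ and $c=3d-\sum m_i\ge30$. Assume that $5c\ge d+3$ or, more generally, that $V_1(D)$ has no component with constant $j$-invariant. Then $V_g(D)$ is nonempty and irreducible for every $g$ with $2\le g\le p_a(D)$.*

*Proof.* By Proposition 9 the first assumption implies the second. We have just shown that $V_2(D)$ is nonempty and irreducible. Smoothing nodes shows that $V_g(D)$ is nonempty for $2\le g\le p_a(D)$.

By Theorem 6 and Proposition 9, $V_2(D)$ contains a component $W_0$ of $V_0(D)$. By Theorem 6 again, every component of $V_g(D)$ contains $V_2(D)$, and hence contains $W_0$. By Theorem 8 there is only one such component. ∎
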